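\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}_G}
\newcommand{\cH}{\mathcal{H}_G}
\newcommand{\cL}{\mathcal{L}_G}
\newcommand{\fS}{\mathfrak{S}_G}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Quadratic $G$-BSDEs with unbounded terminal conditions:\\
a short proof from the Lipschitz case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu, Tang and Wang that a quadratic $G$-BSDE is uniquely solvable when its generator is convex or concave and its terminal value has all exponential moments. The proof starts from Lipschitz $G$-BSDEs and uses no earlier result on quadratic ones. Cutting a time interval out of the driving path shows that $Z$ is bounded for data that are Lipschitz in the path. The $\theta$-method of Briand and Hu then reaches general data. Both steps rest on one exponential estimate, which also covers diagonally quadratic systems.
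\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

This paper concerns backward stochastic differential equations driven by Peng's $G$-Brownian motion \cite{Peng} ($G$-BSDEs),
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s-(K_T-K_t),
\]
where $f$ grows quadratically in $z$, $\xi$ is unbounded, and $K$ is a non-increasing $G$-martingale.

For classical Brownian motion $K$ vanishes. Pardoux and Peng \cite{PP} solved the Lipschitz case, and Kobylanski \cite{Kob} the quadratic case with bounded $\xi$. Briand and Hu obtained existence under exponential moments \cite{BH06}. For convex generators they obtained uniqueness \cite{BH08} by estimating $Y-\theta Y'$ in place of $Y-Y'$, which is known as the $\theta$-method. Fan, Hu and Tang \cite{FHT2,FHT3} combined it with an iteration to solve systems.

In the $G$-framework, Lipschitz equations were solved by Hu, Ji, Peng and Song \cite{HJPS}, and diagonal Lipschitz systems by Liu \cite{Liu}. Hu, Lin and Soumana Hima \cite{HL} treated quadratic equations with bounded data, using $G$-BMO martingales, a Girsanov theorem and discrete solutions built from fully nonlinear PDEs. For the related second order BSDEs, see Possama\"i and Zhou \cite{PZ}. Hu, Tang and Wang \cite{HTW} then allowed unbounded data for convex or concave generators. They truncate the data, solve the truncated equations by \cite{HL}, and pass to the limit by the $\theta$-method. Their a priori estimate comes from the It\^o--Tanaka formula, which produces discontinuous integrands against $K$ and so requires an extended conditional $G$-expectation. Later work such as \cite{HeT,LLZ} builds on these results, and we know of no other proof of their theorem.

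Our aim is to derive that theorem, with the same hypotheses and solution class, directly from the Lipschitz theory. Two points make the proof short.

First, we estimate the maximum of finitely many processes by applying It\^o's formula to the exponential of each one separately (Lemma \ref{exp}). No local time or discontinuous integrand appears. The estimate applies to a solution, to the difference of two solutions and to their $\theta$-differences. It applies equally to systems, so the iteration of \cite[Section 4]{HTW} is not needed.

Second, we approximate by data that are Lipschitz in the path. For such data, cutting $[s,t]$ out of the path shows that $Y_t$ differs from a variable known at time $s$ by at most a multiple of the oscillation of $B$ on $[s,t]$. This bounds $Z$, so the quadratic equation is in fact a Lipschitz one (Lemma \ref{cut}). This argument replaces \cite{HL}. A single convergence statement (Lemma \ref{conv}) then gives both existence and uniqueness, without a comparison theorem or monotone convergence.

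Several ideas are borrowed. The exponential weight in Lemma \ref{exp} is that of \cite{BH06,HTW}. Approximation by data with bounded $Z$ is the strategy of Briand and Elie \cite{BE}. Under a single probability, bounds on $Z$ were obtained by differentiating the equation in \cite{BE,BR,CN,Nam}. The closest precedent for our cut is the decoupling method of Geiss and Ylinen \cite{GY}, who resample the increments of a classical Brownian motion on an interval. The use of $\theta$-differences to prove a Cauchy property comes from \cite{FHT2,HTW}, and the moment estimates for $Z$ follow \cite{PZ,HTW}. Everything we need from these sources is proved below. Beyond basic $G$-stochastic calculus, the scalar proof quotes only the three results at the end of Section 2. One of them, the Lipschitz theorem of \cite{HJPS}, does rest on PDE regularity, but none involves quadratic growth.

Section 2 fixes notation, Section 3 proves the scalar theorem, and Section 4 treats systems.

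\section{The $G$-expectation framework}

We refer to \cite{DHP,Peng} for the following basic facts. Let $\Omega=C_0([0,T];\R^d)$, with uniform norm $\|\cdot\|$, canonical process $B$ and natural filtration $(\cF_t)$. Let $G$ be non-degenerate, and let $\hE$ and $\hE_t$ be the $G$-expectation and its conditional version. We write
\[
\|X\|_p=\hE[|X|^p]^{1/p},\qquad Y^*=\sup_{t\le T}|Y_t|.
\]
The space $L^p_G(\Omega_t)$ is the completion under $\|\cdot\|_p$ of the space $L_{ip}(\Omega_t)$ of bounded Lipschitz cylinder functions of $B_{\cdot\wedge t}$. The spaces $M^p_G$ and $H^p_G$ are the completions of the adapted step processes with values in $L_{ip}$ under $\|(\int_0^T|\cdot|^pdt)^{1/p}\|_p$ and $\|(\int_0^T|\cdot|^2dt)^{1/2}\|_p$. The space $S^p_G$ is the completion under $\|Y^*\|_p$ of the processes $Y_t=h(t,B_{t_1\wedge t},\dots,B_{t_k\wedge t})$ with $h$ bounded and Lipschitz.

Let $\cP$ be the set of probabilities dominated by $\hE$ on $L_{ip}(\Omega)$. Then $\hE=\sup_{P\in\cP}E^P$, and this formula extends $\hE$ to Borel functions. Relations between random variables are meant $P$-a.s., and those between integrands $dt\otimes dP$-a.e., for every $P\in\cP$. Under each $P\in\cP$, the $G$-integrals are the usual ones, and $B$ is a martingale with
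\begin{equation}\label{vol}
\tilde\sigma^{-2}I_d\,dt\le d\langle B\rangle_t\le\bar\sigma^2I_d\,dt
\end{equation}
for positive constants $\tilde\sigma,\bar\sigma$ depending only on $G$. So the BDG inequality holds uniformly in $P$, and $\|B\|$ has all exponential moments.

Call a family $(X_i)$ of random variables \emph{exponentially bounded} if $\sup_i\hE[e^{p|X_i|}]<\infty$ for every $p\ge1$. This property is preserved by linear combinations. Solutions are sought in $\fS=\cE\times\cH\times\cL$, where
\begin{itemize}
\item $\cE$ consists of the $Y\in S^1_G$ such that $Y^*$ has all exponential moments;
\item $\cH$ consists of the $\R^d$-valued processes with components in every $H^p_G$;
\item $\cL$ consists of the non-increasing $G$-martingales $K$ with $K_0=0$ and $K_T$ in every $L^p_G(\Omega)$.
\end{itemize}
Equivalently, $Y\in\cE$ if and only if $e^{Y}$ and $e^{-Y}$ lie in every $S^p_G$. Indeed, bounded Lipschitz functions of $Y\in S^1_G$ lie in every $S^p_G$, and $|e^Y-e^{Y\wedge j}|\le e^{2Y^*-j}$. Conversely, $Y$ is a Lipschitz function of $e^Y-e^{-Y}$. In particular $\cE\subset S^p_G$ for all $p$.

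\begin{remark}{\upshape
The definition of $\cE$ in \cite{HTW} mentions only $e^Y$, but the proofs there use both signs, and uniqueness requires both. For classical Brownian motion, take a local martingale $M\ge0$ with $M_0=1$ and $M_T=0$. Then $0$ and $-\log(1+M)$ are two non-positive solutions for $\xi=0$ and $f=-|z|^2/2$.}
\end{remark}

We shall use the following three results.

\begin{lemma}[{\cite[Theorem 3.4]{Song}}]\label{doob}
There is a constant $C$ such that $\hE[\sup_t\hE_t[|X|]]\le C(1+\hE[X^2])$ for all $X\in L^2_G(\Omega)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.4]{HJPS}}]\label{dK}
If $X\in S^2_G$ is nonnegative and $K\in\cL$, then $\int_0^\cdot X\,dK$ is a $G$-martingale.
\end{lemma}

\begin{theorem}[{\cite[Theorem 4.1, Corollary 5.2]{HJPS}; see also \cite[Section 2]{Liu}}]\label{lip}
Let $\xi\in L^p_G(\Omega)$ and $f(\cdot,y,z)\in M^p_G$ for all $p,y,z$, and let $f$ be uniformly Lipschitz in $(y,z)$. Then the $G$-BSDE with data $(\xi,f)$ has a unique solution in $(\bigcap_pS^p_G)\times\cH\times\cL$. For a constant $C$ depending on $T$, $G$ and the Lipschitz constant,
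\begin{equation}\label{lipest}
|Y_t|^2\le C\,\hE_t\Big[|\xi|^2+\int_t^T|f(s,0,0)|^2ds\Big].
\end{equation}
\end{theorem}

\section{One-dimensional quadratic $G$-BSDEs}

We study the scalar equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,B_{\cdot\wedge s},Y_s,Z_s)ds-\int_t^TZ_sdB_s-(K_T-K_t),\qquad t\in[0,T],
\end{equation}
under the hypotheses of \cite{HTW}. Here $\lambda,\gamma>0$ are constants and $\alpha\in M^1_G$ is nonnegative.
\begin{description}
\item[(H1)] $|f(t,\omega,0,0)|\le\alpha_t(\omega)$, and
\begin{equation}\label{loclip}
|f(t,\omega,y,z)-f(t,\omega,y',z')|\le\lambda|y-y'|+\gamma(1+|z|+|z'|)|z-z'|.
\end{equation}
\item[(H2)] $|f(t,\omega,y,z)-f(t',\omega',y,z)|\le w(|t-t'|+\|\omega-\omega'\|)$ for a modulus of continuity $w$.
\item[(H3)] Each function $f(t,\omega,y,\cdot)$ is convex or concave.
\item[(H4)] $\xi\in L^1_G(\Omega)$, and $|\xi|+\int_0^T\alpha_tdt$ has all exponential moments.
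\end{description}

Dividing a segment into pieces on which $w\le1/m$, we get from (H2) constants $L_m$, $m\ge1$, with
\begin{equation}\label{almost}
|f(t,\omega,y,z)-f(t',\omega',y,z)|\le\tfrac1m+L_m(|t-t'|+\|\omega-\omega'\|).
\end{equation}
Together with \eqref{loclip}, this gives a constant $\kappa$ such that
\begin{equation}\label{growth}
|f(t,B_{\cdot\wedge t},y,z)|\le\kappa(b_t+|y|+|z|^2),\qquad b_t:=1+\|B_{\cdot\wedge t}\|.
\end{equation}
So $\alpha$ plays no further role. Freezing time along partitions shows that $b$ and $t\mapsto f(t,B_{\cdot\wedge t},y,z)$ lie in every $M^p_G$. We often omit the first two arguments of $f$.

\begin{remark}\label{sign}{\upshape
There is one sign $\epsilon\in\{1,-1\}$ such that $\epsilon f(t,\omega,y,\cdot)$ is convex for all $(t,\omega,y)$. Indeed, by \eqref{loclip} and \eqref{almost}, any two of the functions in (H3) have a bounded difference. If one is convex and the other concave, this difference is convex, hence constant, and both are affine.}
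\end{remark}

Our estimate is for processes of the form
\begin{equation}\label{form}
dU=-g\,dt+V\,dB+dK-d\bar K,\qquad U\in\cE,\quad V\in\cH,\quad K,\bar K\in\cL\ \text{continuous}.
\end{equation}
We call $g$ the \emph{driver} of $U$. If $Y,Y'$ come from solutions in $\fS$ of two $G$-BSDEs, and $a,a'\ge0$, then $aY-a'Y'$ and its negative have this form.

\begin{lemma}\label{exp}
Let $U^1,\dots,U^N$ have the form \eqref{form}, and put $\bar U=\max_iU^i$. Let $\mu,\nu>0$, and let $\beta\in M^1_G$ be nonnegative, with $\int_0^T\beta\,dr$ having all exponential moments. Suppose that on $[t,T]$
\begin{equation}\label{hyp}
g^i\le\beta+\mu\bar U+\nu|V^i|^2,\qquad i=1,\dots,N.
\end{equation}
Then, for every $p\ge2\nu\tilde\sigma^2$,
\begin{equation}\label{est}
e^{p\bar U_t}\le Ne^{N\mu T}\,\hE_t\Big[\exp\Big\{pe^{\mu T}\Big(|\bar U_T|+\int_t^T\beta_rdr\Big)\Big\}\Big].
\end{equation}
In particular, consider a family of such tuples satisfying \eqref{hyp} on $[0,T]$ with the same $N,\mu,\nu$. If $|\bar U_T|+\int_0^T\beta\,dr$ is exponentially bounded, then so is $(\bar U^+)^*$.
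\end{lemma}

\begin{proof}
We may take $\beta=0$ on $[0,t)$. Put
\[
a_r=pe^{\mu(r-t)},\qquad\Phi^i_r=\exp\Big\{a_rU^i_r+\int_0^ra_u\beta_udu\Big\},\qquad\bar\Phi=\max_i\Phi^i.
\]
The exponent lies in $\cE$, so $\Phi^i$ lies in every $S^q_G$. By Lemma \ref{dK}, $M^i=\int_0^\cdot a\Phi^i(V^idB+dK^i)$ is a $G$-martingale. We apply It\^o's formula on $[t,T]$, and use \eqref{vol} and $d\bar K^i\le0$, then \eqref{hyp}, then $x\le e^x$:
\begin{align*}
d\Phi^i-dM^i&\ge a\Phi^i\Big(\mu U^i+\beta-g^i+\frac{a}{2\tilde\sigma^2}|V^i|^2\Big)dr\\
&\ge-\mu\,\Phi^i\,a(\bar U-U^i)\,dr\ \ge\ -\mu\bar\Phi\,dr.
\end{align*}
Hence $\Phi^i_r\le\hE_r[\bar\Phi_T+\mu\int_r^T\bar\Phi_udu]$ for $r\ge t$. Since $\bar\Phi\le\sum_i\Phi^i$, the continuous $L^1_G$-valued function $\phi(r)=\hE_t[\bar\Phi_r]$ satisfies
\[
\phi(r)\le N\phi(T)+N\mu\int_r^T\phi(u)du,\qquad t\le r\le T.
\]
Iterating as in Gronwall's lemma gives $\phi(t)\le Ne^{N\mu T}\phi(T)$, which implies \eqref{est}. The last assertion follows from \eqref{est} and Lemma \ref{doob}.
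\end{proof}

We next solve the equation for data that are Lipschitz in the path. Convexity is not needed for this.

\begin{lemma}\label{cut}
Let $\xi\in L_{ip}(\Omega)$, and let $f$ satisfy \eqref{loclip} and (H2). Suppose that $\xi$ and all the functions $f(t,\cdot,y,z)$ are $L$-Lipschitz on $\Omega$. Then \eqref{bsde} has a solution in $\fS$.
\end{lemma}

\begin{proof}
Suppose first that $f$ is also $\ell$-Lipschitz in $z$, and let $(Y,Z,K)$ be given by Theorem \ref{lip}. By \eqref{lipest}, \eqref{growth} and the independence of increments, $|Y_t|^2\le C\hE_t[b_T^2]\le C'b_t^2$, so $Y\in\cE$. We shall prove that
\begin{equation}\label{zbound}
|Z|\le R:=\sqrt{8d}\,\bar\sigma\tilde\sigma\Lambda,\qquad\text{where }\Lambda:=L(1+T)e^{\lambda T}.
\end{equation}
As $R$ does not depend on $\ell$, this proves the lemma. Indeed, for general $f$ we apply it to $f(t,\omega,y,\Pi z)$, where $\Pi$ is the projection onto the ball $\{|z|\le R\}$, and we find $\Pi Z=Z$.

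{\bf 1. Cutting out an interval.} Fix $0\le s<t<T$, and put $\delta=t-s$ and
\[
c(r)=r\wedge s+(r-t)^+,\qquad B'_r=B_r-B_{r\wedge t}+B_{r\wedge s},\qquad D=\|B-B'\|=\sup_{s\le r\le t}|B_r-B_s|.
\]
Both $c$ and $B'$ stand still on $[s,t]$, so $B'=\tilde B\circ c$ for a continuous path $\tilde B$ on $[0,T-\delta]$.

On cylinder functions, $\hE_r$ is computed by integrating out the increments after time $r$, from last to first. Each has a $G$-normal law that depends only on the length of its interval. The increments of $\tilde B$ are those of $B$ outside $[s,t]$, in the same order and over intervals of the same lengths. Therefore, for cylinder functions $X$ and step processes $\zeta$ on $[0,T-\delta]$,
\begin{equation}\label{subst}
\hE_r[X(\tilde B)]=(\hE_{c(r)}[X])(\tilde B),\qquad
\Big(\int_0^{c(r)}\zeta\,dB\Big)(\tilde B)=\int_0^r\mathbf 1_{\{u\notin[s,t)\}}\zeta_{c(u)}(\tilde B)\,dB_u.
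\end{equation}
The first identity with $r=0$ shows that substituting $\tilde B$ for $B$ preserves the norms of Section 2. It also preserves quasi-sure relations, since the law of $\tilde B$ under any $P\in\cP$ is again dominated by $\hE$. So \eqref{subst} extends to the completed spaces.

On $[0,T-\delta]$, the data $\xi(\omega\circ c)$ and $f(r+\delta,\omega\circ c,y,z)$ satisfy the same assumptions as $(\xi,f)$. Let $(\tilde Y,\tilde Z,\tilde K)$ be their solution, and set
\[
Y'_r=\tilde Y_{c(r)}(\tilde B),\qquad Z'_r=\mathbf 1_{\{r\notin[s,t)\}}\tilde Z_{c(r)}(\tilde B),\qquad K'_r=\tilde K_{c(r)}(\tilde B).
\]
By \eqref{subst}, $(Y',Z',K')\in\fS$ solves a $G$-BSDE whose terminal value is $\xi(B')$ and whose driver on $[t,T]$ is $f(r,B'_{\cdot\wedge r},Y'_r,Z'_r)$. Moreover, $Y'_t=Y'_s$ is $\cF_s$-measurable.

{\bf 2. The effect of the cut.} We have $|Y_T-Y'_T|\le LD$. For any $\eta>0$, the drivers of $\pm(Y-Y')$ on $[t,T]$ are at most
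\[
LD+\lambda|Y-Y'|+\ell|Z-Z'|\le(LD+\eta)+\lambda|Y-Y'|+\frac{\ell^2}{\eta}|Z-Z'|^2.
\]
Apply \eqref{est} to these two processes, with $\beta=(LD+\eta)\mathbf 1_{[t,T]}$. Since $D$ is known at time $t$,
\[
|Y_t-Y'_t|\le p^{-1}\log(2e^{2\lambda T})+e^{\lambda T}\big(LD+T(LD+\eta)\big)
\]
for all large $p$. Letting $p\to\infty$ and then $\eta\to0$ gives $|Y_t-Y'_t|\le\Lambda D$.

{\bf 3. The bound on $Z$.} Fix $P\in\cP$ and write $Y=Y_0+I+A$ with $I=\int_0^\cdot Z\,dB$. The process $A$ is continuous, and its total variation is in $L^2(P)$. The conditionally centred variable $I_t-I_s$ differs from $(Y_t-Y'_t)-(A_t-A_s)$ by the $\cF_s$-measurable variable $Y'_t-Y_s$. Since a variance is at most a second moment,
\begin{align*}
E^P[\langle I\rangle_t-\langle I\rangle_s\,|\,\cF_s]&\le2\Lambda^2E^P[D^2\,|\,\cF_s]+2E^P[|A_t-A_s|^2\,|\,\cF_s]\\
&\le8d\bar\sigma^2\Lambda^2(t-s)+2E^P[|A_t-A_s|^2\,|\,\cF_s],
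\end{align*}
by Doob's inequality for $B$. Apply this to each interval of a partition of $[s,t]$, condition on $\cF_s$ and sum. As the mesh tends to zero, the sum of the squared increments of $A$ tends to zero in $L^1(P)$, by dominated convergence. Thus $8d\bar\sigma^2\Lambda^2t-\langle I\rangle_t$ is a $P$-submartingale. Being continuous and of finite variation, it is non-decreasing. With \eqref{vol}, this gives \eqref{zbound}.
\end{proof}

The last lemma says that approximate solutions converge. It is the $\theta$-method with $1-\theta$ equal to the size of the error.

\begin{lemma}\label{conv}
Assume (H1)--(H4). For $m\ge1$, let $(Y^m,Z^m,K^m)\in\fS$ satisfy
\[
dY^m=-g^mdt+Z^mdB+dK^m,\qquad|g^m-f(Y^m,Z^m)|\le\tfrac1m,
\]
and suppose that the sequence $m(Y^m_T-\xi)$ is exponentially bounded. Then \eqref{bsde} has a solution $(Y,Z,K)\in\fS$ such that, for every $p\ge1$,
\[
\Big\|(Y^m-Y)^*+\int_0^T|Z^m-Z|^2dt+(K^m-K)^*\Big\|_p\longrightarrow0.
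\]
\end{lemma}

\begin{proof}
{\bf 1. Convergence of $Y^m$.} By \eqref{growth}, Lemma \ref{exp} applies to the pair $\pm Y^m$ with $\beta=1+\kappa b$ and $\mu=\nu=\kappa$. So the sequence $(Y^m)^*$ is exponentially bounded.

For $k\ge m$ and $\epsilon$ as in Remark \ref{sign}, put
\[
U^1=\epsilon\big(mY^k-(m-1)Y^m\big),\qquad U^2=\epsilon\big(mY^m-(m-1)Y^k\big),\qquad S=|Y^m|+|Y^k|.
\]
Their maximum $\bar U=U^1\vee U^2$ satisfies
\begin{equation}\label{max}
\big|\,\bar U-m|Y^k-Y^m|\,\big|\le S.
\end{equation}
Let $W=mZ^k-(m-1)Z^m$, so that $V^1=\epsilon W$ and $Z^k=\frac1mW+(1-\frac1m)Z^m$. By \eqref{loclip} and the convexity of $\epsilon f$, the driver of $U^1$ is at most
\begin{align*}
&2+\lambda m|Y^k-Y^m|+m\,\epsilon f(Y^m,Z^k)-(m-1)\,\epsilon f(Y^m,Z^m)\\
&\qquad\le2+\lambda(\bar U+S)+\epsilon f(Y^m,W)\ \le\ \big(2+\kappa b+(\lambda+\kappa)S\big)+\lambda\bar U+\kappa|V^1|^2.
\end{align*}
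Exchanging the two solutions gives the same bound for $U^2$, with $V^2$ in place of $V^1$. Also,
\[
|\bar U_T|\le k|Y^k_T-\xi|+m|Y^m_T-\xi|+S_T.
\]
By Lemma \ref{exp} and \eqref{max}, the family $m(Y^k-Y^m)^*$, $k\ge m\ge1$, is exponentially bounded. Hence $Y^m$ converges in every $S^p_G$. Its limit $Y$ lies in $\cE$, by Fatou's lemma under each $P$, and $Y_T=\xi$.

{\bf 2. Bounds on $Z^m$ and $K^m$.} Put $a=2\tilde\sigma^2(\kappa+1)$, $X=e^{-aY^m}$ and $\Theta=1+\kappa b_T+\kappa(Y^m)^*$. Since $g^m\ge-\Theta-\kappa|Z^m|^2$ and $dK^m\le0$, It\^o's formula gives
$dX\ge aX\big((|Z^m|^2-\Theta)dt-Z^mdB\big)$. Thus
\[
Q:=\int_0^TX|Z^m|^2dt\le(a^{-1}+T\Theta)X^*+\int_0^TXZ^mdB.
\]
The stochastic integral has quadratic variation at most $\bar\sigma^2X^*Q$. By the BDG and Cauchy--Schwarz inequalities and Step 1, $\|Q\|_p\le C_p(1+\|Q\|_p^{1/2})$, with $C_p$ independent of $m$. As $\|Q\|_p$ is finite, it is bounded in $m$. So $\int_0^T|Z^m|^2dt\le e^{a(Y^m)^*}Q$ is bounded in every $\|\cdot\|_p$. By \eqref{growth} and the equation, so is $\Gamma_m:=\int_0^T|g^m|dt+|K^m_T|$.

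{\bf 3. Convergence of $Z^m$ and $K^m$.} With $\Delta=(Y^k-Y^m)^*$, It\^o's formula for $|Y^k-Y^m|^2$ gives
\[
\tilde\sigma^{-2}\int_0^T|Z^k-Z^m|^2dt\le\Delta^2+2\Delta(\Gamma_k+\Gamma_m)+2\Big|\int_0^T(Y^k-Y^m)(Z^k-Z^m)dB\Big|.
\]
By BDG and the bounds above, the right side has $\|\cdot\|_p$-norm at most $C_p\|\Delta\|_{2p}$. So $Z^m$ converges in every $H^p_G$ to some $Z\in\cH$. By \eqref{loclip} and Cauchy--Schwarz, $\int_0^T|g^m-f(Y,Z)|dt\to0$ in every $\|\cdot\|_p$. Therefore $\|(K^m-K)^*\|_p\to0$, where
\[
K_t:=Y_t-Y_0+\int_0^tf(Y_s,Z_s)ds-\int_0^tZ_sdB_s.
\]
This limit is non-increasing, and it is a $G$-martingale because $\hE_t$ is a contraction of $L^1_G(\Omega)$. Thus $K\in\cL$ and \eqref{bsde} holds.
\end{proof}

We can now prove the main result, which is Theorem 3.9 of \cite{HTW}.

\begin{theorem}\label{main}
Under (H1)--(H4), equation \eqref{bsde} has exactly one solution in $\cE\times\cH\times\cL$.
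\end{theorem}

\begin{proof}
{\bf 1. Uniqueness.} A sequence that alternates between two solutions converges by Lemma \ref{conv}. So the two solutions coincide.

{\bf 2. Existence.} With $L_m$ as in \eqref{almost}, let
\[
f_m(t,\omega,y,z)=\inf_{\omega'\in\Omega}\big\{f(t,\omega',y,z)+L_m\|\omega-\omega'\|\big\}.
\]
Then $f-\frac1m\le f_m\le f$. The function $f_m$ is $L_m$-Lipschitz in $\omega$, and it inherits from $f$ both \eqref{loclip} and the modulus $w$ in $t$.

To approximate $\xi$, put $q=2m^2$ and $\xi'=(-j)\vee\xi\wedge j$. Choose $j$, and then $\xi_m\in L_{ip}(\Omega)$ with $|\xi_m|\le j$, so that
\[
\hE[e^{q|\xi-\xi'|}]\le1+e^{-qj}\hE[e^{q|\xi|}]\le2,\qquad
\hE[e^{q|\xi'-\xi_m|}]\le1+qe^{2qj}\|\xi'-\xi_m\|_1\le2.
\]
By Cauchy--Schwarz, $\hE[e^{pm|\xi_m-\xi|}]\le2$ whenever $m\ge p$. With (H4) for the finitely many $m<p$, this shows that $m(\xi_m-\xi)$ is exponentially bounded.

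Lemma \ref{cut} gives a solution in $\fS$ for each pair $(\xi_m,f_m)$. By Lemma \ref{conv}, these solutions converge to a solution for $(\xi,f)$.
\end{proof}

\section{Multi-dimensional quadratic $G$-BSDEs}

Now let $\xi$, $f$, $Y$ and $K$ in \eqref{bsde} take values in $\R^n$, and $Z$ in $\R^{n\times d}$. In this section a superscript $l$ denotes a component or a row. The hypotheses of \cite[Theorem 4.2]{HTW} are the following.
\begin{description}
\item[(B1)] Each $f^l$ depends on $z$ only through $z^l$, and is convex or concave in $z^l$.
\item[(B2)] The vector-valued data $(\xi,f)$ satisfy (H1), (H2) and (H4).
\end{description}
We use Liu's extension of Theorem \ref{lip} \cite[Section 3.1]{Liu}: its existence assertion holds for Lipschitz systems in which each $f^l$ depends on $z$ only through $z^l$.

\begin{theorem}
Under (B1) and (B2), the system \eqref{bsde} has exactly one solution with $(Y^l,Z^l,K^l)\in\fS$ for $l=1,\dots,n$.
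\end{theorem}

\begin{proof}
Give $\R^n$ the maximum norm and replace $\lambda$ by $\sqrt n\lambda$. Setting the other rows of $z$ to zero shows that each $f^l$ satisfies \eqref{loclip}--\eqref{growth} as a function of $(y,z^l)$. Let $\epsilon_l$ be a sign that makes $\epsilon_lf^l$ convex in $z^l$.

Estimate \eqref{lipest} holds for Lipschitz systems too. Indeed, apply the scalar estimate to each generator $f^l(s,Y_s,\cdot)$ to get
\[
|Y_r|^2\le C\,\hE_r\Big[|\xi|^2+\int_r^T\big(|f(s,0,0)|^2+|Y_s|^2\big)ds\Big],
\]
then take $\hE_t$ and iterate as in Lemma \ref{exp}.

Section 3 uses Lemma \ref{exp} three times, each time for a pair of processes. We now use it for the $2n$ processes obtained by forming that pair in every component, with $\epsilon_l$ in place of $\epsilon$. In Lemma \ref{cut}, their maximum is $|Y-Y'|$. In Lemma \ref{conv}, it is $|Y^m|$ in the first application and satisfies \eqref{max} in the second. The bounds on the drivers therefore hold as written, with the $l$-th row of each $Z$ in the bound for the $l$-th component. The cut is made for the whole system at once. The projection $\Pi$, the estimates of $Z$ and $K$, and the approximation of the data are applied to each component separately. So the proofs of Lemmas \ref{cut} and \ref{conv} and of Theorem \ref{main} apply to the system.
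\end{proof}

\end{document}
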